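\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rel}{\widehat{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmergodic}{Theorem \ref{thm:ergodic}}
\newtheorem*{thmclt}{Theorem \ref{thm:clt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Random walks with local memory, read forward and backward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quenched invariance principle of Chan, Greco, Levine and Li for random walks with local memory. In the wired spanning forest environment, we find the frequencies of the rotors by applying the law of large numbers once in each direction of time. Donsker's theorem then finishes the proof. This argument uses no ergodic theory, no tail triviality and no martingale central limit theorem, and it needs less than ellipticity. We also reprove the ergodicity of this environment without tail triviality, and we treat general ergodic native environments, for which the diffusion matrix in the original statement has to be corrected.
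\end{abstract}

\maketitle

\section{The labels found and the labels left behind}\label{sec:intro}

Suppose that every site of $\Z^2$ carries one of the labels `H' and `V'. On arriving at a site, a walker switches the label there with probability $q$, and then makes a fair $\pm1$ step along the axis named by the label it leaves behind. This is the `H,V'-walk of Chan, Greco, Levine and Li~\cite{CGLL}, the basic example of a \emph{random walk with local memory}. Its coordinates are two simple random walks run on random clocks, so its scaling limit is determined by the fraction of steps that are horizontal.

Among the first $n$ steps, let $\frac12+u_n$ be the fraction at which the walker finds an `H', and $\frac12+v_n$ the fraction at which it leaves an `H'. The law of large numbers gives
\[ v_n=(1-2q)\,u_n+o(1). \]
Now suppose that the initial labels come from the uniform spanning tree, oriented toward the walker. Then at every step the label under the walker is independent of the rest of the environment, and the future depends on it only through the label that replaces it. So the law of large numbers also applies with time reversed, and gives
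\[ u_n=(1-2q)\,v_n+o(1). \]
For $0<q<1$ the two relations force $u_n,v_n\to0$. The purpose of this paper is to carry out this argument in the generality of~\cite{CGLL}.

\subsection{Main results}

Let $G$ be a Cayley graph with identity $o$ and finite symmetric generating set $S$, and let $\mu$ be a positive symmetric probability vector on $S$. Each vertex holds a \emph{rotor} in $S$. When the walker finds the rotor $a$, it replaces $a$ by $b$ with probability $p(a,b)$ and steps in direction $b$. We assume throughout that $\mu p=\mu$. In the language of~\cite{CGLL}, these are the transitive $c$-stationary walks on weighted Cayley graphs.

A law on rotor configurations is a \emph{native environment} if it is stationary for the configuration seen from the walker. Let $\pi$ be the law of the wired spanning forest with conductances $\mu$, oriented toward $o$, together with an independent rotor of law $\mu$ at $o$ (Definition~\ref{def:wsf}). The next three theorems are numbered as in~\cite{CGLL}.

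\begin{theorem}\label{thm:native}
The law $\pi$ is a native environment.
\end{theorem}

The walk is \emph{elliptic} if all entries of $p$ are positive. Wherever we assume this, our proofs use only the weaker condition~\eqref{eq:ovl} of \S\ref{sec:rwlm}.

\begin{theorem}\label{thm:ergodic}
If the walk is elliptic, then the native environment $\pi$ is ergodic.
\end{theorem}

The main theorem concerns \emph{lattice graphs}, those whose vertex group is a subgroup of $\R^d$. The walk is a \emph{martingale} if each $p(a,\cdot)$ has mean zero. For a probability vector $\alpha$ on $S$ put
\[ \Gamma(\alpha):=\sum_{a,b\in S}\alpha(a)\,p(a,b)\,bb^\top,
\qquad \Gamma:=\Gamma(\mu)=\sum_{b\in S}\mu(b)\,bb^\top. \]
Let $X_n$ be the position of the walker at time $n$. We say that the walk \emph{scales to} $\mathrm{BM}(\Sigma)$ if $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges weakly in $D_{\R^d}[0,\infty)$ to Brownian motion with diffusion matrix $\Sigma$.

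\begin{theorem}\label{thm:clt}
Consider a martingale walk on a lattice graph in $\R^d$.
\begin{enumerate}
\item[(i)] If the walk is elliptic, then from $\pi$-almost every initial configuration it scales to $\mathrm{BM}(\Gamma)$.
\item[(ii)] Let $\nu$ be any ergodic native environment, and let $\nu_o$ be the law of the rotor at $o$ under $\nu$. Then from $\nu$-almost every initial configuration the walk scales to $\mathrm{BM}(\Gamma(\nu_o))$. In particular, the limit is $\mathrm{BM}(\Gamma)$ if $\nu_o=\mu$.
\end{enumerate}
\end{theorem}

Part (ii) differs from \cite[Theorem~1.3]{CGLL} in one respect: there the diffusion matrix is stated to be $\Gamma$ for every $\nu$. The proof given there uses $\nu_o=\mu$, which holds for $\pi$ but not in general. The statement with $\Gamma$ is in fact false, even for elliptic walks; see Appendix~\ref{sec:appendix}.

In~\cite{CGLL}, part (i) is reached in four stages. Tail triviality of the wired spanning forest is transferred to the oriented forest; a path modification argument then gives Theorem~\ref{thm:ergodic}; the pointwise ergodic theorem gives the rotor frequencies; and the martingale CLT gives the limit. We replace the first three stages by one second moment computation (Lemma~\ref{lem:freq}), and the fourth by Donsker's theorem. The ergodic theorem appears only in part (ii), where ergodicity is the hypothesis.

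Theorem~\ref{thm:ergodic} is thus no longer needed for the invariance principle. We prove it separately, from a description of $\pi$ in terms of one random walk and an independent ergodic scenery.

In the plane, the same comparison of rotors found with rotors left behind gives a further result, with no assumption on the environment. It is not used in the proofs of the three theorems.

\begin{proposition}\label{prop:plane}
Consider a martingale walk with vertex group $\Z^2$ and with $p$ irreducible. Then from every initial configuration the walk scales to $\mathrm{BM}(\Gamma)$.
\end{proposition}

This covers the `H,V'-walk for all $0<q\le1$. For i.i.d.\ initial labels, this limit was predicted in \cite[\S8.1]{CGLL} and in~\cite{Cha23}.

\subsection{Other related work}

\subsubsection{}
The closest work is~\cite{CGLL}, which contains the only earlier proofs of the three theorems that we know of. The model and the environment $\pi$ come from there. So does the unicycle argument for Theorem~\ref{thm:native}, which is already short and which we include for completeness. For rotor walks on finite graphs it goes back to~\cite{HLM08}.

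\subsubsection{}
Pairing a forward with a backward martingale is a device of Lyons and Zheng~\cite{LZ88} for reversible processes. Our process need not be reversible, and we reverse only the update of one rotor. The matrix $pp^*$ that results is the multiplicative reversiblization of Fill~\cite{Fil91}. The representation~\eqref{eq:clocks} by independent walks is standard; see for instance Peres, Popov and Sousi~\cite{PPS}.

\subsubsection{}
The oriented wired spanning forest is due to Benjamini, Lyons, Peres and Schramm~\cite{BLPS01}. Lemma~\ref{lem:forest} combines the algorithms of Aldous~\cite{Ald90}, Broder~\cite{Bro89} and Wilson~\cite{Wil96}. Cutting the Aldous--Broder walk at the wired vertex is an idea of Hutchcroft~\cite{Hut18}. Angel, Ray and Spinka~\cite{ARS} use cycle popping to write the forest as a factor of i.i.d. The last step in \S\ref{sec:ergodic} is the classical argument for ergodicity of a random walk in an ergodic scenery, which goes back to Kakutani~\cite{Kak51}.

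\subsubsection{}
Proposition~\ref{prop:plane} rests on the range being sublinear. This is a discrete relative of L\'evy's theorem that planar Brownian motion has zero area. For the balanced excited random walk it was proved by Angel, Holmes and Ram\'irez~\cite{AHR}.

\subsection{Outline}
We fix notation in \S\ref{sec:rwlm}, and in \S\ref{sec:clocks} we reduce the invariance principle to the convergence of rotor frequencies. We construct $\pi$ in \S\ref{sec:wsf} and prove Theorem~\ref{thm:native} in \S\ref{sec:native}. The proof of Theorem~\ref{thm:clt} is completed in \S\ref{sec:clt}. Theorem~\ref{thm:ergodic} is proved in \S\ref{sec:ergodic} and Proposition~\ref{prop:plane} in \S\ref{sec:plane}. We close with remarks in \S\ref{sec:remarks} and with two counterexamples in Appendix~\ref{sec:appendix}.

\section{Random walks with local memory}\label{sec:rwlm}

Let $V$ be a group with identity $o$, generated by a finite set $S=S^{-1}$ with $o\notin S$. Let $\mu$ be a probability vector on $S$ with $\mu(s)=\mu(s^{-1})>0$. The Cayley graph $G$ joins $x$ to $xs$ by an edge of conductance $\mu(s)$.

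A \emph{rotor configuration} is an element $\rho$ of the compact metrizable space $\Omega:=S^V$. We picture $\rho(x)$ as an arrow from $x$ to $x\rho(x)$. We write $\rho^a$ for the configuration that equals $a$ at $o$ and agrees with $\rho$ elsewhere, also when $\rho$ is defined only on $V\setminus\{o\}$. Define
\[ (\theta_x\rho)(y):=\rho(xy),\qquad T\rho:=\theta_{\rho(o)}\rho . \]
Thus $T$ moves the origin along its own arrow. Note that $\theta_y\theta_x=\theta_{xy}$.

\begin{definition}[Random walk with local memory]
A \emph{mechanism} is a stochastic matrix $p$ on $S$ with $\mu p=\mu$. The walk starts at $X_0=o$ with a configuration $\rho_0$. At time $n$ it finds the rotor $A_n:=\rho_n(X_n)$ and samples $B_n$ from $p(A_n,\cdot)$ using fresh randomness. Then $\rho_{n+1}$ is $\rho_n$ with the rotor at $X_n$ replaced by $B_n$, and $X_{n+1}:=X_nB_n$.
\end{definition}

The \emph{scenery process} $\rel_n:=\theta_{X_n}\rho_n$ is a Markov chain on $\Omega$, since
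\begin{equation}\label{eq:scenery}
A_n=\rel_n(o),\qquad \rel_{n+1}=T\big(\rel_n^{\,B_n}\big).
\end{equation}
A \emph{native environment} is a stationary law of this chain. A Borel set is \emph{invariant} if the chain started at any of its points stays in it a.s. A native environment is \emph{ergodic} if it gives every invariant set measure $0$ or $1$.

We record the rotors found and the rotors left behind in the row vectors
\[ \alpha_n(a):=\frac1n\sum_{i<n}\one\{A_i=a\},\qquad
\beta_n(b):=\frac1n\sum_{i<n}\one\{B_i=b\}. \]
The time reversal of $p$ is the stochastic matrix $p^*(b,a):=\mu(a)p(a,b)/\mu(b)$, which also preserves $\mu$. Our substitute for ellipticity is the \emph{overlap} condition
\begin{equation}\label{eq:ovl}
pp^*\text{ is irreducible.}\tag{Ovl}
\end{equation}
The entry $pp^*(a,a')$ is positive exactly when the supports of $p(a,\cdot)$ and $p(a',\cdot)$ meet. In particular, every elliptic mechanism satisfies~\eqref{eq:ovl}.

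\section{From rotor frequencies to Brownian motion}\label{sec:clocks}

In this section the walk is a martingale on a lattice graph. For $a\in S$, let $(Y^a(k))_{k\ge0}$ be independent random walks from $0$ with step laws $p(a,\cdot)$. We may construct our walk by taking $B_n$ to be the first unused step of $Y^{A_n}$. Then
\begin{equation}\label{eq:clocks}
X_n=\sum_{a\in S}Y^a\big(N_n(a)\big),\qquad N_n(a):=\#\{i<n: A_i=a\}.
\end{equation}

\begin{lemma}\label{lem:clocks}
Fix the initial configuration. If $\alpha_n$ converges in probability to a deterministic vector $\alpha$, then the walk scales to $\mathrm{BM}(\Gamma(\alpha))$.
\end{lemma}

\begin{proof}
By Donsker's theorem, the processes $Y^a(\lfloor nt\rfloor)/\sqrt n$ converge jointly to independent Brownian motions $\mathbf B^a$ with diffusion matrices $\sum_bp(a,b)bb^\top$. The clocks $N_{\lfloor nt\rfloor}(a)/n$ converge in probability to $\alpha(a)t$ for each $t$, and hence uniformly on compact intervals, because they are monotone. The limiting clocks are deterministic, so walks and clocks converge jointly. The limits are continuous, so we may compose them \cite[\S14]{Bil99}. By~\eqref{eq:clocks}, the scaled walk converges to $\sum_a\mathbf B^a(\alpha(a)t)$, a Brownian motion with diffusion matrix $\Gamma(\alpha)$.
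\end{proof}

\section{The oriented wired spanning forest}\label{sec:wsf}

\subsection{Finite networks}
The \emph{weight} $w(U)$ of a set $U$ of oriented edges is the product of their conductances. In a finite connected network, the \emph{random tree toward $r$} is a spanning tree oriented toward the vertex $r$, chosen with probability proportional to its weight. We use two classical ways to sample it; see \cite[\S4.1, \S4.4]{LP16}.

\begin{theorem}[Aldous~\cite{Ald90}, Broder~\cite{Bro89}]\label{thm:ab}
Run the network random walk from $r$. At each other vertex, reverse the edge by which the walk first enters it. These edges form the random tree toward $r$. \qed
\end{theorem}

\begin{theorem}[Wilson~\cite{Wil96}]\label{thm:wilson}
Give each vertex other than $r$ an infinite stack of cards, each card an independent step of the network random walk from that vertex. As long as the top cards contain a directed cycle, choose one and remove (``pop'') its cards. Almost surely this terminates, the final top cards do not depend on the choices made, and they form the random tree toward $r$. \qed
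\end{theorem}

\subsection{The infinite-volume limit}
For a finite set $W\subset V$, let $G_W$ be the network obtained by merging $V\setminus W$ into one vertex $z$. We delete loops and keep parallel edges, so the edges out of each $x\in W$ are still labeled by $S$. Limits in $W$ are taken along any increasing sequence of finite sets with union $V$. If $V$ is finite, we simply take $W=V$ and $G_W=G$.

\begin{definition}[Oriented forest plus one rotor]\label{def:wsf}
For $x\in W$, let $\pi_x^W$ be the law of the random tree toward $x$ in $G_W$, together with an independent rotor of law $\mu$ at $x$. Let $\pi_x$ be the law on $\Omega$ whose finite-dimensional marginals are the limits of those of $\pi_x^W$, and let $\pi:=\pi_o$.
\end{definition}

The next lemma shows that the limit exists. Let $\xi=(\xi_1,\xi_2,\dots)$ be i.i.d.\ with law $\mu$, and let $Z_n:=\xi_1\cdots\xi_n$ be the network random walk from $o$. For $F\in\Omega$ and $x\ne o$, set
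\[ \Phi(\xi,F)(x):=\begin{cases}
\xi_n^{-1}&\text{if $Z$ first visits $x$ at time $n$,}\\
F(x)&\text{if $Z$ never visits $x$.}\end{cases} \]

\begin{lemma}\label{lem:forest}
There is a random $F\in\Omega$, independent of $\xi$, whose law is invariant and ergodic under the translations $(\theta_x)_{x\in V}$, such that the random tree toward $o$ in $G_W$ converges in law to $\Phi(\xi,F)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ab} to a walk on $G_W$ that follows $Z$ until $Z$ leaves $W$. If $Z$ is recurrent, then each vertex is visited before that time once $W$ is large, and any constant configuration $F$ will do.

Suppose that $Z$ is transient. From $z$ the walk continues independently of $\xi$. The reversed first-entrance edges of this continuation form a random tree $F_W$ toward $z$, and each vertex $x$ missed in the first phase receives the rotor $F_W(x)$. So it suffices to couple the trees $F_W$ so that they converge pointwise to a suitable $F$.

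Put a stack of i.i.d.\ cards of law $\mu$ at every vertex of $V$, and build each $F_W$ from these stacks by Theorem~\ref{thm:wilson}. To find $F_W(x)$, start a walker at $x$ that always follows the first unread card at its location, and pop each cycle as the walker closes it. When the walker leaves $W$, the cards that were read but not popped form a path from $x$ to $z$, so they are never popped. Hence $F_W(x)$ is the last card that this walker reads at $x$ before leaving $W$.

The walker performs a transient random walk. So for all large $W$, the rotor $F_W(x)$ is the last card it ever reads at $x$. Call this card $F(x)$. Then $F$ is a translation-equivariant function of the i.i.d.\ stacks. Since $V$ is infinite, the law of $F$ is invariant and ergodic.
\end{proof}

Thus $\pi$ exists and does not depend on the sequence of sets $W$. Translating these sets shows that $\pi_x$ exists as well, and that
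\begin{equation}\label{eq:translate}
\rho\sim\pi\quad\Longrightarrow\quad \theta_x\rho\sim\pi_{x^{-1}}.
\end{equation}
Moreover, by construction,
\begin{equation}\label{eq:ind}
\text{under $\pi$, the rotor at $o$ has law $\mu$ and is independent of the others.}\tag{Ind}
\end{equation}
The formula $\Phi(\xi,F)$ is not needed again until \S\ref{sec:ergodic}.

\section{A native environment}\label{sec:native}

By~\eqref{eq:scenery}, a step of the scenery process first updates the rotor at $o$ and then applies $T$. We check that each of these operations preserves $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:native}]
The update preserves $\pi$ by~\eqref{eq:ind} and $\mu p=\mu$.

For $T$, take $W\supseteq S\cup\{o\}$. A \emph{unicycle} is a choice of one outgoing edge at each vertex of $G_W$ that contains exactly one directed cycle, possibly of length two. Trees toward $x$ with an added edge out of $x$ are the same as unicycles whose cycle contains $x$. The law $\pi_x^W$ gives each such unicycle $U$ the mass $w(U)/\kappa$. Here $\kappa$ is the total weight of the spanning trees of $G_W$, which does not depend on $x$.

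If the cycle contains $o$, then exactly one of its vertices points to $o$; otherwise none does. Therefore, for every cylinder event $E$ and all large $W$,
\[ \pi_o^W(E)=\sum_{s\in S}\pi^W_{s^{-1}}\big(E\cap\{\rho(s^{-1})=s\}\big). \]
Passing to the limit and using~\eqref{eq:translate}, we get
\[ \pi(E)=\sum_{s\in S}\pi\big(\theta_s\rho\in E,\ \rho(o)=s\big)=\pi(T\rho\in E).\qedhere \]
\end{proof}

\section{The functional CLT}\label{sec:clt}

Here is the main theorem in the form in which we prove it.

\begin{thmclt}
Consider a martingale walk on a lattice graph in $\R^d$.
\begin{enumerate}
\item[(i)] If \eqref{eq:ovl} holds, then for $\pi$-almost every $\rho_0$ the walk scales to $\mathrm{BM}(\Gamma)$.
\item[(ii)] If $\nu$ is an ergodic native environment, then for $\nu$-almost every $\rho_0$ the walk scales to $\mathrm{BM}(\Gamma(\nu_o))$.
\end{enumerate}
\end{thmclt}

We use the law of large numbers for orthogonal variables: if $|\Delta_i|\le1$ and $\E[\Delta_i\Delta_j]=0$ for $i\ne j$, then $\frac1n\sum_{i<n}\Delta_i\to0$ a.s. Indeed, the average has second moment at most $1/n$, so it tends to zero a.s.\ along $n=k^2$. Between $k^2$ and $(k+1)^2$ it changes by $O(1/k)$.

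\begin{lemma}[Rotor frequencies]\label{lem:freq}
If \eqref{eq:ovl} holds and $\rho_0\sim\pi$, then $\alpha_n\to\mu$ a.s.
\end{lemma}

\begin{proof}
\emph{Forward in time.} Given $A_i$ and all earlier pairs $(A_j,B_j)$, the rotor $B_i$ has law $p(A_i,\cdot)$. So for each $b$ the variables $\one\{B_i=b\}-p(A_i,b)$ are orthogonal, and
\begin{equation}\label{eq:forward}
\beta_n-\alpha_np\to0\quad\text{a.s.}
\end{equation}

\emph{Backward in time.} Let $\varphi_i$ be the restriction of $\rel_i$ to $V\setminus\{o\}$. By Theorem~\ref{thm:native} and~\eqref{eq:ind}, the pair $(A_i,B_i)$ is independent of $\varphi_i$ and has law
\[ \mu(a)\,p(a,b)=\mu(b)\,p^*(b,a). \]
By~\eqref{eq:scenery}, the later pairs $(A_j,B_j)$, $j>i$, are functions of $\varphi_i$, $B_i$ and fresh randomness. Hence, given $B_i$ and all later pairs, the rotor $A_i$ has law $p^*(B_i,\cdot)$. So for each $a$ the variables $\one\{A_i=a\}-p^*(B_i,a)$ are orthogonal, and
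\begin{equation}\label{eq:backward}
\alpha_n-\beta_np^*\to0\quad\text{a.s.}
\end{equation}

By \eqref{eq:forward} and~\eqref{eq:backward}, a.s.\ every limit point $\alpha$ of the probability vectors $\alpha_n$ satisfies $\alpha=\alpha pp^*$. By~\eqref{eq:ovl}, the only such probability vector is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
(i) By Lemma~\ref{lem:freq} and Fubini's theorem, for $\pi$-almost every fixed $\rho_0$ we have $\alpha_n\to\mu$ a.s. Now apply Lemma~\ref{lem:clocks}.

(ii) The pointwise ergodic theorem \cite[Theorem~6.1(b)]{HLL98} states the following for a Markov chain on a compact metric space with ergodic stationary law $\nu$: from $\nu$-almost every starting point, the time averages of a given integrable function converge a.s.\ to its $\nu$-mean. For the scenery process and the functions $\one\{\rho(o)=a\}$, this says that $\alpha_n\to\nu_o$ a.s. Again apply Lemma~\ref{lem:clocks}.
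\end{proof}

\section{Ergodicity of the native environment}\label{sec:ergodic}

We return to an arbitrary Cayley graph and prove the following form of Theorem~\ref{thm:ergodic}.

\begin{thmergodic}
If \eqref{eq:ovl} holds, then the native environment $\pi$ is ergodic.
\end{thmergodic}

Write $s\xi$ for the sequence $(s,\xi_1,\xi_2,\dots)$. Moving the walker by $b$ amounts to prepending $b^{-1}$ to $\xi$:
\begin{equation}\label{eq:prepend}
T\big(\Phi(\xi,F)^b\big)=\Phi(b^{-1}\xi,\theta_bF)\quad\text{on }V\setminus\{o\}.
\end{equation}
To see this, note that the walk with steps $b^{-1}\xi$ is $o,\,b^{-1},\,b^{-1}Z_1,\,b^{-1}Z_2,\dots$. So both sides equal $b$ at $x=b^{-1}$, and both equal $\Phi(\xi,F)(bx)$ at every other $x\neq o$.

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Let $h$ be the indicator of an invariant set, and let $\rho_0\sim\pi$. Then $h(\rel_0)\le h(\rel_1)$ a.s. The two sides have the same mean, so they are equal a.s. With $\Phi=\Phi(\xi,F)$ as in Lemma~\ref{lem:forest}, this means that a.s.
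\[ h(\Phi^a)=h\big(T(\Phi^b)\big)\qquad\text{whenever }p(a,b)>0. \]
Thus $h(\Phi^a)=h(\Phi^{a'})$ whenever $pp^*(a,a')>0$. By~\eqref{eq:ovl}, the numbers $h(\Phi^a)$ a.s.\ have a common value $H(\xi,F)$. Every column of $p$ has a positive entry, so also $h(T(\Phi^b))=H(\xi,F)$ a.s.\ for every $b$.

The pair $(b^{-1}\xi,\theta_bF)$ has the law of $(\xi,F)$ conditioned on $\xi_1=b^{-1}$, so almost sure statements apply to it too. Hence \eqref{eq:prepend} gives $H(b^{-1}\xi,\theta_bF)=H(\xi,F)$ a.s. Taking $b=s^{-1}$ and replacing $F$ by $\theta_sF$, we obtain
\begin{equation}\label{eq:skew}
H(s\xi,F)=H(\xi,\theta_sF)\quad\text{a.s., for every }s\in S.
\end{equation}

Let $g(F):=\E[H\mid F]$. Averaging~\eqref{eq:skew} gives $g(F)=\sum_s\mu(s)g(\theta_sF)$. Since $\theta_sF$ has the law of $F$, expanding the square yields
\[ \sum_{s\in S}\mu(s)\,\E\big[(g(\theta_sF)-g(F))^2\big]=2\E[g(F)^2]-2\E[g(F)^2]=0. \]
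So $g$ is a.s.\ translation invariant, and $g(F)=\E H$ a.s.\ because $F$ is ergodic. Iterating~\eqref{eq:skew} now gives
\[ \E[H\mid F,\xi_1,\dots,\xi_n]=g(\theta_{Z_n}F)=\E H . \]
The left side tends to $H$ a.s., so $H$ is a.s.\ constant. Therefore $\int h\,d\pi=\E H\in\{0,1\}$.
\end{proof}

\section{Arbitrary environments in the plane}\label{sec:plane}

In this section $V=\Z^2$ and the walk is a martingale. Relation~\eqref{eq:forward} holds from every initial configuration, since its proof did not use $\pi$. In place of~\eqref{eq:backward} we use a bound on the range $R_n:=\#\{X_0,\dots,X_{n-1}\}$. Let $m(n)$ be the supremum of $\E R_n$ over all initial configurations.

\begin{lemma}\label{lem:range}
We have $m(n)/n\to0$.
\end{lemma}

\begin{proof}
The Markov property makes $m$ subadditive, so $m(n)/n$ converges to $r:=\inf_n m(n)/n$. Suppose that $r>0$, and choose $\varepsilon>0$ with $(2|S|\varepsilon)^2<r/2$.

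Let $E_n$ be the event that $\|Y^a(k)\|<\varepsilon\sqrt n$ for all $a\in S$ and $k\le n$. Its probability does not depend on $\rho_0$. By Donsker's theorem, it is at least some $c>0$ for all large $n$. On $E_n$, the representation~\eqref{eq:clocks} gives $R_n\le(2|S|\varepsilon\sqrt n+1)^2\le rn/2$ for large $n$.

Now let $n=k\ell$, and cut time into $k$ blocks of length $\ell$. The number of sites visited during a block is at most $\ell$, and its conditional mean given the past is at most $m(\ell)$. Hence $R_n\le k\,m(\ell)+M_k$, where $M_k$ is a sum of $k$ martingale differences bounded by $\ell$. In particular $\E|M_k|\le\ell\sqrt k$.

Use the first bound on $E_n$ and the second on its complement. Since $k\,m(\ell)\ge rn$, we get for large $k$
\[ m(n)\le c\,rn/2+(1-c)\,k\,m(\ell)+\ell\sqrt k . \]
Divide by $n$, let $k\to\infty$, and then let $\ell\to\infty$. This gives $r\le r-cr/2$, a contradiction.
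\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
The rotor found on a return to a site is the one left there on the previous visit. So the contributions of each site to $\alpha_n(a)-\beta_n(a)$ telescope, and $|\alpha_n(a)-\beta_n(a)|\le R_n/n$. By Lemma~\ref{lem:range} and~\eqref{eq:forward}, $\alpha_n-\alpha_np\to0$ in probability. Since $p$ is irreducible, $\mu$ is the only zero of $\alpha\mapsto\alpha-\alpha p$ on the compact set of probability vectors. Hence $\alpha_n\to\mu$ in probability, and Lemma~\ref{lem:clocks} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{}
In \cite[\S8.2]{CGLL} a scaling limit is sought for the $\frac12$-rotor walk on $\Z^d$, $d\ge2$. This walk replaces the rotor $\pm e_i$ by a uniform element of $\{\pm e_j:j\ne i\}$, so it is not elliptic. For $d\ge3$ it satisfies~\eqref{eq:ovl}, and for $d=2$ Proposition~\ref{prop:plane} applies. So for every $d\geq2$ it scales to $\mathrm{BM}(\frac1dI_d)$ from $\pi$-almost every configuration.

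\subsection{}
Theorem~\ref{thm:ergodic} needs some assumption beyond irreducibility of $p$. Take $V=\Z$, $S=\{\pm1\}$ and $p(a,-a)=1$. Then $\pi$ is uniform on the two configurations in which all rotors off $o$ point toward $o$, and the scenery process fixes each of them. Our arguments do not decide whether $\pi$ is ergodic for the `H,V'-walk with $q=1$.

\appendix

\section{The diffusion matrix in other native environments}\label{sec:appendix}

We show that $\Gamma(\nu_o)$ cannot be replaced by $\Gamma$ in Theorem~\ref{thm:clt}(ii). In both examples $V=\Z^d$, $S=\{\pm e_1,\dots,\pm e_d\}$ and $\mu$ is uniform, so $\Gamma=\frac1dI_d$.

\begin{example}[Frozen labels]
Let $d=2$ and $p(a,\pm a)=\frac12$; this is the `H,V'-walk with $q=0$. Let the rotor at $o$ be uniform on $\{\pm e_1\}$. Let the other rotors on the horizontal axis point toward $o$, and let all remaining rotors equal $e_1$. The scenery process is an i.i.d.\ sequence on these two configurations, so this environment is native and ergodic. But the walker never leaves the horizontal axis.
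\end{example}

\begin{example}[An elliptic walk]
Let $d=5$. Put $f(\pm e_1):=1$, $f(\pm e_2):=-1$ and $f:=0$ on the rest of $S$, and let
\[ p(a,b):=\tfrac1{10}\big(1+\tfrac12f(a)f(b)\big). \]
This matrix is symmetric and stochastic, the walk is an elliptic martingale, and $\sum_bp(a,b)f(b)=f(a)/5$. Start from $\rho_0\equiv e_1$. Telescoping at each site gives
\begin{equation}\label{eq:telescope}
\sum_{i<n}\big(f(A_i)-f(B_i)\big)=\sum_{x\in V}\big(1-f(\rho_n(x))\big),
\end{equation}
and every term on the right is nonnegative.

The last three coordinates of $X_n$ perform a lazy simple random walk on $\Z^3$, which is transient. So for each $i$, with a probability $\gamma>0$ not depending on $i$, we have $B_i=e_5$ and these coordinates never return to their value at time $i$. Each such $i<n$ gives a different site $X_i$ that contributes $1$ to~\eqref{eq:telescope}. Taking expectations, $\frac45\sum_{i<n}\E f(A_i)\ge\gamma n$.

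The space $\Omega$ is compact, and the transition operator of the scenery process preserves continuity. So the Ces\`aro averages of the laws of $\rel_i$ have a weak limit point, which is a native environment under which $f(\rho(o))$ has positive mean. On the compact convex set of native environments, this mean is maximized at an extreme point $\nu$. Extreme stationary laws are ergodic, and
\[ \Gamma(\nu_o)_{11}-\Gamma(\nu_o)_{22}=\sum_{a,b}\nu_o(a)p(a,b)f(b)=\tfrac15\sum_a\nu_o(a)f(a)>0. \]
Hence $\Gamma(\nu_o)\ne\Gamma$.
\end{example}

\end{document}
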